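\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Af}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ur}{Ur}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
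\newtheorem*{Cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{Moduli spaces of singular principal bundles\\ are projective over an affine base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what becomes of Schmitt's projectivity theorem for semistable singular principal bundles in characteristic $p>0$. For every smooth projective variety $X$, every semisimple group, every faithful representation and every $p$, the moduli space is projective over an affine scheme. We describe the fibres and bound the dimension of the base in terms of the cohomology of $X$. In particular, the moduli space is always projective if $X$ is ordinary. If $X$ is a surface or $p\ge 7$, all the moduli spaces on $X$ are projective exactly when the $p$-torsion of the Brauer group of $X$ is finite.
\end{abstract}

\section{Introduction}

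In \cite{S1} and \cite{S2}, Schmitt compactified the moduli space of stable principal $G$-bundles on a polarized complex projective manifold $(X,\OO_X(1))$ with the help of a faithful representation $\rho\colon G\to\SL(V)$. His objects make sense over any algebraically closed field $k$. A \emph{pseudo $G$-bundle} $(\A,\tau)$ consists of a torsion free sheaf $\A$ of rank $r=\dim V$ with trivial determinant and an algebra homomorphism $\tau\colon\Sym^*(V\otimes\A)^G\to\OO_X$ which is non-zero in some positive degree. It is an \emph{honest singular principal $G$-bundle} if $\tau$ defines a section of $\underline{\rm Isom}(V\otimes\OO_U,\A^\vee_{|U})/G$ over the locally free locus $U$ of $\A$. It then determines a principal $G$-bundle $\PP(\A,\tau)$ on $U$. An honest bundle is \emph{semistable} if
\[
M(\A^\bullet,\underline\alpha):=\sum_i\alpha_i\bigl(P(\A)\operatorname{rk}\A_i-P(\A_i)\operatorname{rk}\A\bigr)\succeq0
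\]
for all weighted filtrations coming from reductions of $\PP(\A,\tau)$ to one parameter subgroups of $G$. The main theorem of \cite{S2} says that, over $\mathbb C$, the semistable honest bundles with Hilbert polynomial $P$ have a projective moduli space $\M(\rho)^{\rm ss}_P$.

For semisimple $G$ in characteristic $p>0$, G\'omez, Langer, Schmitt and Sols \cite{GLSS} constructed $\M(\rho)^{\rm ss}_P$ as a quasi-projective scheme. The main cases in which they and others obtained projectivity are the following:
\begin{itemize}
\item The characteristic is large compared with $\rho$. More precisely, $\rho$ has low separable index, or it is the adjoint representation of an adjoint group and has low height \cite{GLSS}.
\item The base $X$ is a curve (Heinloth \cite{He}).
\end{itemize}
The stack theoretic construction of G\'omez, Fernandez Herrero and Zamora \cite{GHZ} gives properness in characteristic zero. The difficulty in small characteristic is that the instability flag, on which the proof in \cite{S2} rests, need not be defined over the function field of $X$.

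In this paper we describe the moduli space without any assumption on $p$, $\rho$ or $\dim X$. It is not always projective, but it is always projective over an affine scheme. One may think of the latter as the space of ``topological types'', which in characteristic $p$ can vary continuously.

Two notions enter the statement. First, let $\nu(n)\subset\Omega^n_X$ be the \'etale sheaf of logarithmic $n$-forms. By Milne \cite{Mi}, $H^1(X,\nu(n))$ is the group of $k$-points of a perfect algebraic group with unipotent identity component. We write $u_n(X)$ for its dimension and put $u(X):=\max_n u_n(X)$. If $B\Omega^{n+1}_X$ is the sheaf of locally exact forms, then (Lemma \ref{bound})
\[
u_0(X)=0,\qquad u_n(X)\le h^0(X,B\Omega^{n+1}_X).
\]
Second, we call a $G$-torsor over a field \emph{$p$-trivial} if it has a point over a finite extension of degree prime to $p$. We fix a Borel subgroup $B\subset G$.

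\begin{Main}
Let $(X,\OO_X(1))$ be a polarized smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$, $G$ a connected semisimple group, $\rho$ a faithful representation and $P$ a polynomial. Set $\M:=\M(\rho)^{\rm ss}_P$ and $T:=\Spec H^0(\M,\OO_\M)$.
\begin{enumerate}
\item[\rm 1.] The scheme $T$ is of finite type over $k$, and the canonical morphism $q\colon\M\to T$ is projective.
\item[\rm 2.] One has $\dim T\le\ell\cdot u(X)$, where $\ell$ depends only on $p$ and the Dynkin diagram of $G$. In particular, $\M$ is projective if $u(X)=0$.
\item[\rm 3.] Consider a family of semistable honest bundles with Hilbert polynomial $P$ over a connected scheme $S$, with principal bundles $\PP_s$. Let $s_0\in S(k)$ and $Y:=\PP_{s_0}/B$. Then $S$ is mapped into a single fibre of $q$ if and only if $\PP_s$ is $p$-trivial over $k'(Y)$ for every geometric point $s\in S(k')$.
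\end{enumerate}
\end{Main}

\begin{Cor*}
{\rm i)} If $H^0(X,B\Omega^j_X)=0$ for all $j\ge2$, then $\M(\rho)^{\rm ss}_P$ is projective for all $G$, $\rho$ and $P$. This applies to every variety which is ordinary in the sense of \cite{BK}.

{\rm ii)} Suppose that $\dim X=2$ or $p\ge7$. Then $\M(\rho)^{\rm ss}_P$ is projective for all $G$, $\rho$ and $P$ if and only if $\Br(X)[p]$ is finite. The ``only if'' part holds for all $X$ and $p$.
\end{Cor*}

\begin{Rem*}
i) Thus, for semisimple groups, Schmitt's theorem holds in every characteristic on ordinary abelian varieties, on general complete intersections \cite{Il}, and on varieties without global forms of degree at least two.

ii) A supersingular K3 surface has infinite $\Br(X)[p]$ \cite{Ar}, so the base $T$ cannot be omitted. Bragg and Lieblich \cite{BL} studied moduli spaces of twisted sheaves on such a surface which vary over an affine line of Brauer classes. These are the model for the morphism $q$.

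iii) As in \cite{GLSS}, the group is semisimple throughout. For $p\le5$ and $\dim X\ge3$, we do not decide whether $u(X)=0$ is necessary for the projectivity of all the moduli spaces.
\end{Rem*}

The proof has three ingredients:
\begin{itemize}
\item In the compactification of \cite{GLSS}, the complement of $\M$ is the zero set of a section of a nef line bundle. Moreover, a one parameter family cannot reach the boundary if it is $p$-trivial over a fixed separable extension of $k(X)$ (Section \ref{boundary}).
\item A finite sequence of cohomological invariants detects $p$-triviality, and these invariants can only vary through regular functions on the parameter space (Section \ref{invariants}). Here we rely on the Milnor conjecture and on theorems of Garibaldi, Chernousov and Semenov about exceptional groups.
\item In characteristic $p$, the complement of a nef divisor is proper over an affine scheme as soon as its non-proper closed subschemes carry non-constant functions (Section \ref{criterion}). The method is that of Keel \cite{Ke}.
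\end{itemize}

\section*{Conventions}
The data $k,X,G,\rho,P$ are as in the Main Theorem, and $K:=k(X)$. Faithful representations are closed immersions. Apart from base changes, schemes are separated and of finite type over $k$. Varieties are integral. The letter $k'$ denotes an algebraically closed extension of $k$, and $k'(Y)$ is the function field of $Y_{k'}$. An open subset is \emph{big} if its complement has codimension at least two. Cohomology of $\nu(n)$ is \'etale unless marked otherwise.

\section{Preliminaries}

\subsection{Geometric Invariant Theory}

\paragraph{Descent of Functions. ---} We shall use the following fact repeatedly.

\begin{Lem}\label{descent}
Let $S'\to S$ be proper and surjective. Suppose that $f\in\OO(S')$ takes equal values at closed points with the same image. Then $f^{p^e}$ comes from $S$ for some $e$.
\end{Lem}

\begin{proof}
The scheme theoretic image of $S'$ in $S\times\Af^1$ is finite over $S$ and bijective on closed points. It is therefore a finite universal homeomorphism, and a power of Frobenius factors through it (\cite{Ko}, Proposition 6.6).
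\end{proof}

Let $\pi$ be a good quotient by $\GL_N$, $Z$ a reduced locally closed subscheme of its target, and $S:=\pi^{-1}(Z)_{\rm red}$. By geometric reductivity, $S/\!/\GL_N\to Z$ is finite and bijective. Hence every invariant function on $S$ has a $p^e$-th power which comes from $Z$. Moreover, $S$ is connected if $Z$ is.

\paragraph{The Instability Flag. ---}
Choose $d>0$ such that the $d$-th Veronese subring of $\Sym^*(V\otimes k^r)^G$ is generated by $W:=\Sym^d(V\otimes k^r)^G$. This is a $\GL_r$-module whose weights $\chi\in\Z_{\ge0}^r$ have coordinate sum $d$. For a vector space or bundle $E$ of rank $r$, let $W(E)$ be the associated object. A \emph{form} over a field $L\supset k$ is an $L$-vector space $E$ of dimension $r$ with a non-zero linear map $\varphi\colon W(E)\to L$.

A basis $(e_i)$ of $E$ decomposes $W(E)$ into weight spaces. We always write $\Sigma$ for the set of weights on whose weight space $\varphi$ is non-zero. A vector $a\in\Q^r$ defines the filtration $\F$ with steps $E^{\ge c}:=\langle e_i\mid a_i\ge c\rangle$. The induced filtration of $W(E)$ and the numbers
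\[
\mu(\F):=\tfrac1d\max_{\chi\in\Sigma}\langle a,\chi\rangle,\qquad \|\F\|^2:=\langle a,a\rangle
\]
depend only on $\F$. We call $\F$ \emph{balanced} if $\sum a_i=0$. The form is \emph{unstable over $L$} if $E$ has a balanced filtration with $\mu(\F)<0$. Subtracting the mean of a vector shows that this is the case if, for some basis,
\begin{equation}\label{crit}
\text{there is $b\in\Q^r$ with }\textstyle\sum b_i>0\text{ and }\langle b,\chi\rangle\le0\text{ for all }\chi\in\Sigma.
\end{equation}
The next lemma is due to Kempf \cite{Kem} and Hesselink \cite{Hes}. Let $\ol\chi$ be the orthogonal projection of $\chi$ to the hyperplane $\sum a_i=0$.

\begin{Lem}\label{kempf}
{\rm i)} There is $m_0>0$, depending only on $W$, with the following property. A form which is unstable over $L$ has a balanced filtration $\F$ with $\mu(\F)\le-m_0$ such that, in every basis splitting $\F$, the vector $-da$ is a convex combination of the $\ol\chi$ with $\chi\in\Sigma$ and $\langle a,\chi\rangle=d\mu(\F)$.

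{\rm ii)} A form which is unstable over a finitely generated separable extension of $L$ is unstable over $L$.
\end{Lem}

\begin{proof}
Ad i). We minimize $2\mu(\F)+\|\F\|^2$ over balanced filtrations. For a fixed basis, this is a strictly convex function of $a$. At its minimum, $-da$ is the point of the convex hull of $\{\ol\chi\mid\chi\in\Sigma\}$ nearest to the origin. So $a$ is rational, has the stated property, and satisfies $\mu(\F)=-\|\F\|^2$. Only finitely many sets $\Sigma$ occur. Hence the minimum over all bases exists and lies in a finite set depending only on $W$. It is negative for an unstable form.

Ad ii). Any two filtrations are split by a common basis, so the minimizer in i) is unique. It therefore descends along finite Galois extensions. In general, we spread out a destabilizing basis over a smooth $L$-variety and specialize it at a point with values in a finite Galois extension. This can only make $\Sigma$ smaller.
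\end{proof}

\subsection{Pseudo Bundles}

A pseudo $G$-bundle gives $\varphi\colon W(\A)\to\OO_X$ over the locally free locus, and so a form over $K$. We call it \emph{generically semistable} if this form is not unstable over $K$. The form may still be unstable over an inseparable extension. We recall the construction of the moduli space.

\begin{Thm}[\cite{GLSS}]\label{glss}
Let $\delta\in\Q[x]$ be a positive polynomial of degree $\dim X-1$. There is a quasi-projective scheme $\Y$ with an action of some $\GL_N$ and an equivariant, locally universal family of $\delta$-semistable pseudo $G$-bundles with Hilbert polynomial $P$. It has a projective good quotient $\pi\colon\Y\to\ol\M$. If $\delta$ is large enough, an honest bundle with Hilbert polynomial $P$ is $\delta$-semistable if and only if it is semistable, and $\M$ is the open subscheme of $\ol\M$ obtained as the quotient of the honest locus.
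\end{Thm}

Here, $\delta$-semistability means $M+\delta\mu\succeq0$ for all weighted filtrations. These correspond to the balanced filtrations $\F$ of the generic fibre, the weight vector of \cite{S2} being $-a$. If $\ol\delta/(\dim X-1)!$ is the leading coefficient of $\delta$, the leading term of the inequality reads
\begin{equation}\label{leading}
\deg\F:=\sum_c c\cdot\deg\operatorname{gr}_\F^c\A\ \le\ \ol\delta\cdot\mu(\F).
\end{equation}

\begin{Lem}\label{curves}
Let $C$ be a smooth projective curve and $y\in\Y(\ol{k(C)})$. After replacing $C$ by a finite cover, there is a morphism $C\to[\Y/\GL_N]$, and hence a family over $C$, with geometric generic point $y$.
\end{Lem}

\begin{proof}
We may assume that $y$ is defined over $k(C)$. It is regular outside finitely many points. At each of these, a $\GL_N$-translate of $y$ becomes regular at some place of a finite extension (\cite{AHH}, Theorem A.8). Pass to a normal extension containing all these extensions. By conjugation, there is now a regular translate at every point. The translates glue to the required morphism.
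\end{proof}

\begin{Lem}\label{slopes}
Let $Z$ be a polarized smooth projective variety over $k'$. There is a constant $c_0$ with the following property. Let $\E$ be torsion free of rank $r$, and let $\varphi\colon W(\E)\to\OO_Z$ be a non-zero map on a big open subset. Split the slope Harder--Narasimhan filtration by a basis of the generic fibre, and let $b\in\Q^r$ be the vector of slopes. Then $\langle b,\chi\rangle\le c_0$ for all $\chi\in\Sigma$. If the Harder--Narasimhan factors are strongly semistable, then even $\langle b,\chi\rangle\le0$.
\end{Lem}

\begin{proof}
Let $\E_t$ be the factors and $b_t$ their slopes. By Langer (\cite{La}, Theorem 2.7 and Corollary 2.5), for $j\gg0$ the $j$-th Frobenius pullback of $\E_t$ has a filtration with strongly semistable factors of slope at least $p^j(b_t-c_1)$. The constant $c_1$ depends only on $r$ and the polarized variety. Consider the graded piece of weight $c$ of the filtration of $W(\E)$ defined by $b$. By \cite{RR}, Theorem 3.23, its pullback is filtered, on a big open subset, by semistable bundles of slope at least $p^j(c-dc_1)$. For $c>c_0:=dc_1$, this piece has no non-zero map to $\OO_Z$. Thus $\varphi$ vanishes on $W(\E)^{>c_0}$. In the strongly semistable case we may take $c_1=0$.
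\end{proof}

\section{The Boundary of the Moduli Space}\label{boundary}

We begin with a substitute for the generic semistability theorem in Section 3 of \cite{S2}. The point is to use the best filtration which is defined over $K$.

\begin{Prop}\label{gensst}
If $\ol\delta$ is large enough, then the pseudo $G$-bundle at every geometric point of $\Y$ is generically semistable.
\end{Prop}

\begin{proof}
A destabilizing basis at a geometric point specializes to a general closed point of its closure. So we may consider a closed point $(\A,\tau)$. Suppose its form is unstable over $K$, and let $\F$ be as in Lemma \ref{kempf}, i).

Put $\E:=\operatorname{gr}_\F\A$. On a big open subset, $\varphi$ induces a non-zero map from the summand of $W(\E)$ of weight $d\mu(\F)$ to $\OO_X$. Extend it by zero to $W(\E)$. Choose a basis which splits $\F$ and the Harder--Narasimhan filtrations of the summands of $\E$, and let $b$ be the vector of slopes. By Lemma \ref{slopes}, $\langle b,\chi\rangle\le c_0$ for all $\chi\in\Sigma$ with $\langle a,\chi\rangle=d\mu(\F)$. As $\sum b_i=\deg\A=0$, the same holds with $\ol\chi$ in place of $\chi$. Hence
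\[
\deg\F=\langle a,b\rangle\ge-c_0/d.
\]
On the other hand, (\ref{leading}) gives $\deg\F\le-\ol\delta m_0$. This is impossible for $\ol\delta>c_0/(dm_0)$.
\end{proof}

We fix $\delta$ so large that Theorem \ref{glss} and Proposition \ref{gensst} apply. We also replace $\Y$ by $\Y_{\rm red}$, and $\ol\M$, $\M$ by the corresponding quotients. This changes them by finite universal homeomorphisms. By Lemma \ref{descent}, it does not affect the existence of a proper morphism from $\M$ to an affine space, and it changes $T$ only by a universal homeomorphism.

\begin{Prop}\label{nef}
There are a nef line bundle $\LL$ on $\ol\M$ and a section $\sigma$ of $\LL$ with $\M=\{\sigma\ne0\}$.
\end{Prop}

\begin{proof}
Since $\Y$ is reduced, the determinant of the universal sheaf is the pullback of $\N^{-1}$, for a linearized line bundle $\N$ on $\Y$. Applying $\tau$ to the determinant in $\Sym^r(V\otimes k^r)^G$, we get an invariant section of $\N$. It is non-zero exactly at the honest points.

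Let $y$ be a closed point. A one parameter subgroup of its stabilizer acts on the generic fibre of $\A_y$ with a weight vector $b$ and fixes $\varphi$. Thus $\langle b,\chi\rangle=0$ for $\chi\in\Sigma$. Proposition \ref{gensst} and (\ref{crit}), applied to $\pm b$, give $\sum b_i=0$. So the stabilizer acts on $\N_y$ by a character of finite order, and a power of $\N$ has a nowhere vanishing invariant section on the orbit of $y$. If the orbit is closed, geometric reductivity extends a power of this section to an invariant trivialization over the preimage of a neighbourhood of $\pi(y)$. Therefore a power of $\N$ descends to a line bundle $\LL$, and the same power of the above section descends to $\sigma$.

By Lemma \ref{curves}, it remains to show $\deg\N_C\ge0$ for a morphism $C\to[\Y/\GL_N]$ from a smooth projective curve. Restrict the family $\A_C$ from $X\times C$ to the curve $C_K$. We obtain a vector bundle $\E$ of degree $-\deg\N_C$ with a non-zero map $W(\E)\to\OO$. After replacing $C$ by a Frobenius cover, the Harder--Narasimhan factors of $\E_{\ol K}$ are strongly semistable (\cite{La}, Theorem 2.7). The Harder--Narasimhan filtration of a vector bundle commutes with all field extensions, so it is defined over $K$. If $\deg\E>0$, then its vector of slopes satisfies (\ref{crit}), by Lemma \ref{slopes}. The form is then unstable over $K(C)\subset\ol{k(C)}(X)$, contrary to Proposition \ref{gensst}.
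\end{proof}

\begin{Prop}\label{limit}
Let $Y$ be a variety with a smooth morphism to $X$. Let $C$ be a smooth curve and $C\to[\Y/\GL_N]$ a morphism. Suppose that the geometric generic member of the family is honest and that its principal bundle is $p$-trivial over $\ol{k(C)}(Y)$. Then all members are honest.
\end{Prop}

\begin{proof}
After passing to a finite cover of $C$, the torsor is $p$-trivial over $k(Y\times C)$. Let $c\in C(k)$, and complete this field along $Y\times\{c\}$. The torsor becomes trivial over an extension $F$ of the completion of degree prime to $p$. Let $\OO_F$ be the valuation ring, $\varpi$ a uniformizer and $\kappa$ the residue field. The degree $[\kappa:k(Y)]$ is prime to $p$, so $\kappa$ is finitely generated and separable over $K$.

The family gives a lattice $\Lambda:=\A_C\otimes\OO_F$ in $\A_C\otimes F$. An $F$-point of the torsor gives a second lattice $\Lambda'$, on which $\tau$ is integral and the determinant is a unit. Choose a basis $(e_i)$ of $\Lambda'$ and $b\in\Z^r$ such that $(\varpi^{b_i}e_i)$ is a basis of $\Lambda$. On $\Lambda$, the determinant has valuation $\sum b_i$, and $\varphi$ maps the weight space of $\chi$ into $\varpi^{\langle b,\chi\rangle}\OO_F$.

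If the member at $c$ is not honest, then $\sum b_i>0$, and the reduction of $\varphi$ modulo $\varpi$ satisfies (\ref{crit}). So the form of that member is unstable over $\kappa$. By Lemma \ref{kempf}, ii), it is unstable over $K$. This contradicts Proposition \ref{gensst}.
\end{proof}

\section{Construction of the Invariants and Applications}\label{invariants}

\subsection{Complete Systems of Invariants}

For a field $L$ and $n\ge0$, let $H^{n+1}(L)$ be $H^{n+1}(L,\mu_p^{\otimes n})$ in characteristic zero and $H^1(L,\nu(n))$ in characteristic $p$. We view $G$ as a split group over $\Z$. On the fields of a given characteristic, a \emph{system of invariants} consists of subfunctors and natural transformations
\[
H^1(-,G)=\K_0\supset\K_1\supset\dots\supset\K_\ell,\qquad \psi_i\colon\K_{i-1}\to H^{n_i+1},
\]
such that $\K_i=\psi_i^{-1}(0)$ and $\K_\ell$ contains the trivial torsor. It is \emph{complete} if all torsors in $\K_\ell$ are $p$-trivial.

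\begin{Prop}\label{tower}
There is a complete system of invariants in characteristic $p$ whose length $\ell$ depends only on $p$ and the Dynkin diagram. If $p\ge7$, it can be chosen with all $n_i\le1$.
\end{Prop}

\begin{proof}
\emph{Characteristic zero.} We first assemble a complete system with all $n_i\ge1$ from known results. A torsor over $L$ is $p$-trivial if and only if it is trivial over the fixed field $L_p$ of a Sylow $p$-subgroup of the absolute Galois group. A torsor $E$ is trivial if and only if $E/B$ has a point. So we may assume that $G$ is adjoint and, treating one factor after the other, simple.

Let $\widetilde G$ be the simply connected cover. The obstruction $t(E)$ to lifting $E$ to $\widetilde G$ is a tuple of Brauer classes. The $p$-primary part $t$ of each entry is killed by a fixed power $p^e$. We use $p^{e-1}t,\dots,pt,t$, in this order, as the first invariants. They take values in $H^2(L)=\Br(L)[p]$. If they all vanish, $E$ lifts to $\widetilde G$ over an extension of degree prime to $p$.

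It suffices to define the remaining invariants on torsors which lift. Indeed, suppose that $\psi$ is defined on a subfunctor $\K$, and that $E_{L'}\in\K(L')$ with $m=[L':L]$ prime to $p$. Put $\psi(E):=m^{-1}\operatorname{cor}_{L'/L}\psi(E_{L'})$. By the double coset formula, this class restricts to $\psi(E_{L''})$ whenever $E_{L''}\in\K(L'')$. Restriction along extensions of degree prime to $p$ is injective, so the extended $\psi$ is well defined and natural.

So let $E$ lift to $\widetilde G$. In types $A$ and $C$, it is trivial. If $p$ is odd in types $B$, $D$, $G_2$, or $p\ge5$ in types $F_4$, $E_6$, $E_7$, or $p\ge7$ in type $E_8$, it is $p$-trivial \cite{Ti}. Two cases remain.

\emph{Types $B$ and $D$, $p=2$.} A lift of $E$ defines a quadratic form $\mathfrak q$. It is determined by $E$ in type $B$, and determined up to a scalar in type $D$. If $\mathfrak q_0$ is the split form, then $\mathfrak q-\mathfrak q_0$ lies in the ideal $I^3$ of the Witt ring. We apply to this class, one after the other, the isomorphisms $I^j/I^{j+1}\cong H^j(L)$, $j\ge3$, of \cite{OVV}. Scalars act trivially on these quotients. By the Arason--Pfister Hauptsatz, after a number of steps depending only on $\dim\mathfrak q$, the vanishing of these invariants forces $\mathfrak q\cong\mathfrak q_0$. Then $E$ is trivial.

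\emph{Exceptional types.} The Rost invariant \cite{GMS} of a lift depends only on $E$ (\cite{GP}, Section 2). Its $p$-primary part $R$ is killed by $p^2$. We use $pR$ and then $R$. By the Merkurjev--Suslin theorem, they take values in $H^3(L)$. If both vanish, the whole Rost invariant vanishes over $L_p$. Outside type $E_8$, the torsor is then trivial over $L_p$ by Garibaldi's theorem \cite{Ga}. In type $E_8$, the same holds for $p=5$ and $p=3$ by Chernousov's theorems (\cite{Ch1}, \cite{Ch2}; see also \cite{GPS}, Section 10). For $E_8$ and $p=2$, Semenov (\cite{Se}, Theorem 8.7) attaches to every torsor with $R=0$ a functorial class in $H^5(L)$, which vanishes if and only if the torsor splits over an extension of odd degree. This is our last invariant.

\emph{Characteristic $p$.} We lift to characteristic zero, as Gille \cite{Gi} does for the Rost invariant. Let $\widehat L$ be the fraction field of a Cohen ring of $L$. By Kato (\cite{Ka}, Theorem 3), there are natural maps $j\colon H^*(L)\to H^*(\widehat L)$ such that $(x,y)\mapsto j(x)+j(y)\cup(p)$ is an isomorphism
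\[
H^{n+1}(L)\oplus H^n(L)\ \cong\ \ker\bigl(H^{n+1}(\widehat L)\to H^{n+1}(\widehat L_{\rm nr})\bigr).
\]
A torsor $E$ over $L$ lifts to the Cohen ring, uniquely up to isomorphism. Let $\widehat E$ be the generic fibre of the lift. It is trivial over the maximal unramified extension $\widehat L_{\rm nr}$. Hence $\psi_i(\widehat E)$, when defined, corresponds to a pair $(x_i,y_i)$. We take $x_1,y_1,x_2,y_2,\dots$ as the invariants of $E$. Every homomorphism of fields lifts to their Cohen rings, and the displayed map is injective. So, by induction on $i$, these invariants are independent of the choices and natural.

If they all vanish, $\widehat E/B$ has a point over an extension of $\widehat L$ of degree prime to $p$. By properness, $E/B$ has a point over the residue field of that extension. So $E$ is $p$-trivial.
\end{proof}

We fix such a system. The next lemma follows Serre's treatment of specialization in \cite{GMS}.

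\begin{Lem}\label{special}
Let $D$ be the local ring of a smooth $k'$-variety at a point of codimension one, with fraction field $F$ and residue field $\kappa$. Let $E$ be a $G$-torsor over $D$ with $E_F\in\K_{i-1}(F)$. Then $E_\kappa\in\K_{i-1}(\kappa)$, and $\psi_i(E_F)$ comes from a unique class in $H^1(D,\nu(n_i))$. This class restricts to $\psi_i(E_\kappa)$.
\end{Lem}

\begin{proof}
Let $Z\Omega^n$ be the sheaf of closed forms and $\mathsf C$ the Cartier operator. We have the exact sequence
\begin{equation}\label{cartier}
0\to\nu(n)\to Z\Omega^n\xrightarrow{1-\mathsf C}\Omega^n\to0.
\end{equation}
The last two terms are finite $D^p$-modules whose formation commutes with completion. So $D$ and its completion $\widehat D$ have the same cohomology of $\nu(n)$ with support in the closed point. The map $H^1(D,\nu(n))\to H^{n+1}(F)$ is injective \cite{GS}. Comparing the two localization sequences, we see that $H^1(\widehat D,\nu(n))\to H^{n+1}(\widehat F)$ is injective, and that a class over $F$ which extends to $\widehat D$ extends to $D$.

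Now $\widehat D\cong\kappa[[t]]$, and $E_{\widehat D}$ is the pullback of $E_\kappa$ because $G$ is smooth. The map $H^{n+1}(\kappa)\to H^1(\widehat D,\nu(n))$ is split injective. By induction on $j\le i$, the class $\psi_j(E_\kappa)$ is defined and has the same image over $\widehat F$ as $\psi_j(E_F)$. All assertions follow.
\end{proof}

\subsection{Variation of Unramified Classes}

A \emph{test ring} $A$ is either a field $k'$ or a non-trivial valuation ring of $\ol{k'(t)}$ containing $k'$. In the second case, $A$ is a union of local rings of smooth curves over $k'$ and has residue field $k'$. Test rings are perfect and strictly henselian. The local ring of a variety $S$ at any point is dominated by a test ring with fraction field $\ol{k(S)}$. Indeed, if the point is not generic, extend a divisorial valuation centred there, and let $k'$ be the algebraic closure of the field generated by lifts of a transcendence basis of its residue field.

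Fix $n$ and a smooth variety $Y$. Let $\mathcal H$ be the Zariski sheaf associated with $H^1(-,\nu(n))$, and put $\Ur(Y_A):=H^0(Y_A,\mathcal H)$. By Gros and Suwa \cite{GS}, the Zariski sheaves $\nu(n)$ and $\mathcal H$ have Gersten resolutions on smooth varieties over perfect fields. This has two consequences.
\begin{itemize}
\item The sections of $\mathcal H$ on such a variety are the classes over its function field which extend to all local rings of codimension one. In particular, $\Ur(X_A)=\Ur(U_A)$ for a big open subset $U\subset X$.
\item In view of the Bloch--Gabber--Kato theorem \cite{BK}, the groups $H^i_\Zar(-,\nu(n))$ are Rost's Chow groups with coefficients in Milnor $K$-theory modulo $p$ \cite{Ro}.
\end{itemize}
All functors $\Phi(A)$ below commute with filtered colimits. A test ring is such a colimit of smooth $k$-algebras, and these have $k$-points. So $\Phi(k)\to\Phi(A)$ is injective. We denote its cokernel by a bar.

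\begin{Lem}\label{rigid}
One has $\ol{H}{}^i_\Zar(Y_A,\nu(n))=0$ for all $i$ and all test rings $A$.
\end{Lem}

\begin{proof}
This is Suslin's rigidity argument; compare \cite{Ja}. For fields, induction on the transcendence degree and a limit argument reduce us to $A=k'=\ol{k(t)}$. A class $x$ is then defined over $k(C)$, for a smooth projective curve $C$. Its residues at the points of $C$ are multiplied by $p$ on a Frobenius cover. So we may assume that $x$ extends to $Y\times C$. The homomorphism $z\mapsto{\rm pr}_*(x\cup z)$ on $\Pic(C_{k'})$ vanishes on the divisible group $\Pic^0(C_{k'})$, because its target is killed by $p$. Hence $x$ has the same value at the tautological $k'$-point of $C$ as at a $k$-point, and so it comes from $Y$.

Let $A$ be a valuation ring, written as a union of local rings $D$ of curves. In the localization sequences of the schemes $Y_D$, the transition maps multiply the terms belonging to the closed fibre by the ramification indices. These terms vanish in the limit. So $A$ and its fraction field give the same group.
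\end{proof}

\begin{Prop}\label{theta}
Let $Y$ be $X$, or $\PP/B$ for a principal $G$-bundle $\PP$ on a big open subset $U\subset X$. There is an isomorphism, natural in the test ring $A$,
\[
\theta\colon\ \ol{\Ur}(Y_A)\longrightarrow(A/k)^{u_n(X)}.
\]
\end{Prop}

\begin{proof}
For any smooth $Y$, consider the exact sequence, with coefficients in $\nu(n)$,
\[
0\to H^1_\Zar(Y_A)\to H^1(Y_A)\to\Ur(Y_A)\to H^2_\Zar(Y_A)\to H^2(Y_A).
\]
Dividing by the same sequence for $k$ and using Lemma \ref{rigid}, we get $\ol H{}^1(Y_A)\cong\ol\Ur(Y_A)$.

By \cite{Mi}, Section 1, the \'etale sheaf on perfect $k$-schemes associated with $A\mapsto H^1(X_A,\nu(n))$ is represented by a perfect algebraic group with unipotent identity component. That component is commutative and killed by $p$, so it is the perfection of $\mathbb G_a^{u_n(X)}$. As $A$ is perfect and strictly henselian, this settles the case $Y=X$. It also gives $\ol H{}^1(U_A)\cong\ol\Ur(U_A)=\ol\Ur(X_A)\cong(A/k)^{u_n(X)}$.

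For $f\colon Y=\PP/B\to U$, and for its base changes, we claim that
\[
f_*\nu(n)=\nu(n),\qquad R^1f_*\nu(n)=\nu(n-1)\otimes\Pic(G/B).
\]
We argue as for the projective bundle formula in \cite{Gr}. The connected group $G$ acts trivially on $\Pic(G/B)$, so we may assume that $Y=U\times G/B$. The Schubert classes $w\in H^{j_w}(G/B,\nu(j_w))$ define maps
\[
\textstyle\bigoplus_w\mathcal S^{n-j_w}[-j_w]\longrightarrow Rf_*\mathcal S^n,\qquad \mathcal S^n=\Omega^n,\ Z\Omega^n,\ B\Omega^n,\ \nu(n).
\]
For $\Omega$, they are isomorphisms by the K\"unneth formula, since the Schubert classes form a basis of the Hodge cohomology of $G/B$ (see \cite{To}). Starting from $B\Omega^0=0$, the exact sequences
\[
0\to B\Omega^n\to Z\Omega^n\xrightarrow{\mathsf C}\Omega^n\to0,\qquad 0\to Z\Omega^n\to\Omega^n\to B\Omega^{n+1}\to0
\]
give the same for $Z\Omega$ and $B\Omega$ by induction. Then (\ref{cartier}) gives it for $\nu$, and the claim follows. We obtain the exact sequence
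\[
0\to H^1(U_A)\to H^1(Y_A)\to H^0(U_A,\nu(n-1))\otimes\Pic(G/B)\to H^2(U_A).
\]
Its third group does not depend on $A$, by Lemma \ref{rigid}. Hence $\ol H{}^1(Y_A)\cong\ol H{}^1(U_A)$.
\end{proof}

\begin{Lem}\label{bound}
One has $u_0(X)=0$ and $u_n(X)\le h^0(X,B\Omega^{n+1})$. Moreover, $u_1(X)=0$ if and only if $\Br(X)[p]$ is finite.
\end{Lem}

\begin{proof}
The group $H^1(X,\Z/p)$ is finite, and $H^1(X,\nu(1))$ is an extension of $\Br(X)[p]$ by the finite group $\Pic(X)/p$. This gives the first and the last assertion.

Let $\iota_j\colon H^j(X,Z\Omega^n)\to H^j(X,\Omega^n)$ be induced by the inclusion. A $p^{-1}$-linear endomorphism of a finite dimensional vector space has finitely many fixed points. So $\iota_j-\mathsf C$ has finite kernel on a linear complement of $\ker\iota_j$. Hence the kernel and cokernel of $\iota_j-\mathsf C$ have at most the dimensions of those of $\iota_j$. By (\ref{cartier}),
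\[
u_n(X)\le\dim\operatorname{coker}\iota_0+\dim\ker\iota_1=h^0(X,B\Omega^{n+1}).\qedhere
\]
\end{proof}

\subsection{From Invariants to Regular Functions}

Let $Y$ be as in Proposition \ref{theta}, and consider a family of honest bundles over a reduced scheme $S$. For $s\in S(k')$, let $E_s$ be the torsor over $k'(Y)$ induced by $\PP_s$. Assume that $E_s\in\K_{i-1}$ for all geometric points $s$. Put $n:=n_i$, $u:=u_n(X)$ and $\psi(s):=\psi_i(E_s)$.

The principal bundle of the family is defined on an open set which is big in every fibre. So Lemma \ref{special} shows that $\psi(s)\in\Ur(Y_{k'})$. More generally, it attaches to every point of $S$ with values in a test ring $A$ a class in $\Ur(Y_A)$, whose restrictions to the fraction field and the residue field are the corresponding values of $\psi$. We say that $\psi$ is \emph{constant} on a subset of $S$ if its values at all geometric points of that subset come from one element of $\Ur(Y)$.

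\begin{Prop}\label{functions}
There is a morphism $f\colon S\to\Af^u$ such that, on any connected locally closed subset of $S$, the map $f$ is constant if and only if $\psi$ is constant.
\end{Prop}

\begin{proof}
At the geometric generic point of each irreducible component of $S$, choose a representative of $\theta\psi$. Normalize the component in the finite extension of its function field generated by the entries of this representative. We obtain a finite surjection $S'\to S$ from a normal scheme and a rational map $f'\colon S'\dashrightarrow\Af^u$.

Let $x\in S'$, and let $A$ be a test ring as above which dominates $\OO_{S',x}$. By the naturality of $\theta$, the class of $f'$ lies in $(A/k)^u$. So $f'\in A^u$. Taking $x$ of codimension one, we see that $f'$ is regular. Passing to the residue field of $A$, we then find
\[
\theta\psi(s)\equiv f'(s)\pmod{k^u}
\]
for one, and hence for every, geometric point $s$ over $x$.

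Consequently, the difference of the two pullbacks of $f'$ to $S'\times_SS'$ takes values in $k^u$ at all geometric points. It is thus constant on each irreducible component and has finitely many values. Choose a non-zero additive polynomial $\wp\in k[x]$ which vanishes on their coordinates, and apply it to each coordinate of $f'$. By Lemma \ref{descent}, a $p^e$-th power of $\wp(f')$ descends to a morphism $f\colon S\to\Af^u$.

Since $k$ is algebraically closed, a geometric point $s$ satisfies $f(s)\in k^u$ if and only if $\psi(s)\in\Ur(Y)$. On a connected subset, the first condition holds for all $s$ exactly when $f$ is constant. If the second holds for all $s$, then specialization along test rings shows that $\psi$ is constant on each irreducible component, and so on the whole subset.
\end{proof}

\section{Complements of Nef Divisors}\label{criterion}

Schemes which are proper over an affine scheme were studied by Goodman and Landman \cite{GL}. We need the following criterion, whose proof adapts the gluing technique of Keel \cite{Ke}. In this section, $\ol\M$ may be any projective scheme over $k$.

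\begin{Thm}\label{semiaffine}
Let $\LL$ be a nef line bundle on $\ol\M$, $\sigma$ a section of $\LL$, and $\M:=\{\sigma\ne0\}$. Suppose that, for every $k'$, each reduced closed subscheme $Z\subset\M_{k'}$ with $\OO(Z)=k'$ is proper. Then $\M$ has a proper morphism to an affine space.
\end{Thm}

\begin{proof}
We prove the conclusion for every reduced closed subscheme $Z\subset\M$ by noetherian induction. The case $Z=\M_{\rm red}$ suffices, by Lemma \ref{descent}. Let $Z\ne\emptyset$, and let $\ol Z$ be its closure.

\emph{Step 1: A proper fibration on an open subset.}
The ring $R:=\OO(Z)$ embeds into the product of the function fields of the components of $Z$. So there is $f\in R$ such that $R_f=\OO(Z_f)$ is a domain whose fraction field $F$ is finitely generated. Choose a finitely generated subalgebra $R'\subset R$ containing $f$ such that $Q:=\Spec R'_f$ has function field $F$.

The generic fibre of $g\colon Z_f\to Q$ has ring of functions $F$. The geometric generic fibre is closed in $\M_{\ol F}$, being a fibre of $Z_{\ol F}\to\Spec(R'\otimes\ol F)$. By Lemma \ref{descent}, its reduction has only constant functions. It is therefore proper. Replacing $f$ by a multiple in $R'$, we may assume that $Q$ is smooth, $g$ is proper, and all irreducible components of $Z_f$ are flat over $Q$. We may also assume that $Z_f$ contains a closed subvariety $\Xi$ which is finite and flat over $Q$.

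\emph{Step 2: A nef divisor on the base.}
Embed $Q$ into an affine space and take its projective closure. By \cite{RG}, after a blow-up with centre outside $Q$ and a normalization, we get a normal projective variety $\ol Q\supset Q$ such that the closures of $\Xi$ and of the components of $Z_f$ in $\ol Q\times\ol Z$ are flat over $\ol Q$. By construction, $\ol Q$ carries an ample Cartier divisor $H$ with support outside $Q$.

Let $\ol\Gamma$ be the closure of $Z_f$ in $\ol Q\times\ol Z$, with projections $g$ and $h$. Then $g^{-1}(Q)=h^{-1}(Z_f)=Z_f$. The algebra $g_*\OO_{\ol\Gamma}$ is finite and torsion free with generic fibre $F$. So it equals $\OO_{\ol Q}$, and $g$ has connected fibres.

We claim that on each fibre of $g$, the section $\sigma$ vanishes everywhere or nowhere. Let $\LL_1$ be ample on $\ol Z$, and take a component of $\ol\Gamma$ of relative dimension $e\ge1$. On its fibres over $Q$, the intersection number $\LL\cdot\LL_1^{e-1}$ is zero. By flatness, it is zero on all its fibres. As $\LL$ is nef, it is zero on each irreducible component of these fibres. On such a component, $\sigma$ therefore vanishes everywhere or nowhere. This is trivially true for $e=0$, and the claim follows by connectedness.

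The closure $\ol\Xi$ is finite and flat over $\ol Q$. The norm of $\sigma_{|\ol\Xi}$ defines an effective Cartier divisor $D$ on $\ol Q$, which is nef by the projection formula. Put $Q':=\ol Q\setminus D$. By the claim,
\[
\Gamma:=g^{-1}(Q')=h^{-1}(Z).
\]
So $g\colon\Gamma\to Q'$ and $h\colon\Gamma\to Z$ are both proper. The function $f\circ h$ descends to a function $f'$ on $Q'$, and $Q=\{f'\ne0\}$.

\emph{Step 3: Functions on the base.}
Subtract a large multiple of $\operatorname{div}(f')$ from $H$. Then $H_{|Q'}=-E$, for an effective Cartier divisor $E$ with support $\{f'=0\}$. Replace $H$ by a large multiple. By Fujita's vanishing theorem \cite{Fu} and Castelnuovo--Mumford regularity, $\OO(H+mD)$ is globally generated and has no $H^1$, for all $m\ge0$. Let $\mathcal I$ be the ideal sheaf of $E$ and $\iota\colon Q'\to\ol Q$ the inclusion, an affine morphism. Since $\iota_*\mathcal I=\bigcup_m\OO(H+mD)$, we find that $H^1(Q',\mathcal I)=0$ and that $\iota_*\mathcal I$ is globally generated.

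By induction, $Z':=\{f=0\}_{\rm red}\subset Z$ has a proper morphism $x$ to some $\Af^n$. The map $x\circ h$ is constant on the fibres of $g$ over $E$, because these are connected and proper. After replacing $x$ by a $p^e$-th power, $x\circ h$ descends to $E$, by Lemma \ref{descent}. It then extends to $x'\colon Q'\to\Af^n$. The restriction $x'_{|E}$ is proper, since $x\circ h$ is.

Let $\Spec\Lambda\subset\ol Q$ be an open subset on which $D$ has an equation $t$, and let $I\subset\Lambda_t$ be the ideal of $E$. The graph of $x'_{|E}$ is closed in $\ol Q\times\Af^n$, so that $\Lambda_t=\Lambda[x']+I$. The $\Lambda$-module $I$ is generated by $H^0(Q',\mathcal I)$. Hence $1/t\in\Lambda[x',y']$ for a finite tuple $y'$ of global sections of $\mathcal I$. Choose one tuple which works for a finite cover of $\ol Q$. Then the graph of $(x',y')\colon Q'\to\Af^{n+n'}$ is closed in $\ol Q\times\Af^{n+n'}$, and so $(x',y')$ is proper.

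\emph{Step 4: Gluing.}
Map $\Gamma\sqcup Z'$ to $\Af^{n+n'}$ by $(x',y')\circ g$ on $\Gamma$ and by $(x,0)$ on $Z'$. This morphism is proper. It is constant on the fibres of the proper surjection $\Gamma\sqcup Z'\to Z$. Indeed, the fibres over $Z_f$ are points, and over $Z'$ we have $x'\circ g=x\circ h$ and $y'\circ g=0$ pointwise. By Lemma \ref{descent}, a $p^e$-th power of it descends to a morphism $Z\to\Af^{n+n'}$, which is again proper.
\end{proof}

\section{Semistable Reduction}

\subsection{Proper Subschemes of the Moduli Space}

We return to the notation of Section \ref{boundary}. Closed subsets carry the reduced structure.

\begin{Prop}\label{chain}
Let $y_0\in\Y(k)$ be honest and $Y:=\PP_{y_0}/B$. Let $Z\subset\M$ be a connected closed subset containing $z:=\pi(y_0)$. There are closed subsets $Z=Z_0\supset\dots\supset Z_\ell$ and morphisms $f_i\colon Z_{i-1}\to\Af^{u_{n_i}(X)}$ with the following properties:
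\begin{enumerate}
\item[\rm 1.] $Z_i$ is the connected component of $f_i^{-1}(f_i(z))$ which contains $z$.
\item[\rm 2.] For every geometric point $y$ of $\pi^{-1}(Z_i)$, the torsor $E_y$ over $k'(Y)$ lies in $\K_i$.
\item[\rm 3.] $Z_\ell$ is proper.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that $Z_{i-1}$ has been found. Apply Proposition \ref{functions} to the universal family over $\pi^{-1}(Z_{i-1})$. The invariant $\psi_i$ is constant on the orbit of every closed point, so the resulting morphism is $\GL_N$-invariant. A $p^e$-th power of it descends to a morphism $f_i$ on $Z_{i-1}$. Define $Z_i$ by 1. The set $\pi^{-1}(Z_i)$ is connected, and so $\psi_i$ is constant on it. Its value is zero, because $\PP_{y_0}$ reduces to $B$ over $k(Y)$ and is thus trivial there. This gives 2.

Let $\ol z$ be a closed point of the closure of $Z_\ell$ in $\ol\M$. Choose a smooth projective curve $C\to\ol\M$ through $\ol z$ whose generic point goes to $Z_\ell$. By Lemma \ref{curves}, we may assume that it lifts to $[\Y/\GL_N]$. By 2. and the completeness of our system of invariants, Proposition \ref{limit} applies. Hence $\ol z\in\M$, and $Z_\ell$ is closed in $\ol\M$.
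\end{proof}

\subsection{The Proof of the Main Theorem}

Ad 1. If $Z\subset\M$ is reduced and closed with $\OO(Z)=k$, then all the $f_i$ in Proposition \ref{chain} are constant, and $Z=Z_\ell$ is proper. The same argument applies over any $k'$. Indeed, it uses only that $\pi$ is a good quotient with projective target and that the members of the family are generically semistable, and both facts persist under extension of the ground field. By Proposition \ref{nef} and Theorem \ref{semiaffine}, there is a proper morphism $\M\to\Af^n$.

As noted in Section \ref{boundary}, the same then holds for the original scheme structure on $\M$. So $H^0(\M,\OO_\M)$ is finite over a polynomial ring, and $q$ is proper. Since $\M$ is quasi-projective, $q$ is projective. It is surjective with connected fibres, because $q_*\OO_\M=\OO_T$.

Ad 2. Let $z\in\M(k)$, and apply Proposition \ref{chain} to its connected component $Z$. Functions are constant on the fibres of $q$. So, by induction, $Z_i=q^{-1}(T_i)$ for a closed subset $T_i\subset T$. By Lemma \ref{descent}, a $p^e$-th power of $f_i$ descends to $T_{i-1}$, and $T_i$ is a connected component of one of its fibres. The set $T_\ell$ is a point, because $Z_\ell$ is connected and proper. Krull's theorem yields
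\begin{equation}\label{dim}
\dim_{q(z)}T\le\sum_{i=1}^\ell u_{n_i}(X)\le\ell\cdot u(X).
\end{equation}

Ad 3. Choose $y_0\in\Y(k)$ representing $s_0$. We have just seen that the fibre of $q$ through $\pi(y_0)$ is $Z_\ell$. So the condition is necessary, by Proposition \ref{chain}, 2.

Conversely, assume the condition. Let $C^0\to S$ be a morphism from a smooth connected curve with smooth completion $C$. By Lemma \ref{curves} and Proposition \ref{limit}, the induced map $C\to\ol\M$ lands in $\M$. Its composite with $q$ is constant, because $T$ is affine. Any two closed points of $S$ are joined by a chain of curves, so $S$ goes to a single point of $T$.\qed

\begin{proof}[Proof of the Corollary]
Part i) follows from (\ref{dim}) and Lemma \ref{bound}. If $\dim X=2$, then $u_n(X)=0$ for $n\ne1$, by the same lemma. If $p\ge7$, then all $n_i\le1$. In both cases, the finiteness of $\Br(X)[p]$ makes the sum in (\ref{dim}) zero.

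Now let $X$ and $p$ be arbitrary, and let $\Br(X)[p]$ be infinite. Put $k':=\ol{k(t)}$. For $n=1$, we have $\Ur(X_{k'})=\Br(X_{k'})[p]$. By Proposition \ref{theta}, this group contains a class $\alpha$ which does not come from $X$. Let $\Delta$ be the division algebra over $k'(X)$ with class $\alpha$, let $m$ be its degree, and put $G:=\PGL_m$.

A maximal order in $\Delta$ is an Azumaya algebra on a big open subset of $X_{k'}$ and defines a principal $G$-bundle there. For any faithful $\rho$, the reflexive extension of the associated vector bundle turns it into an honest singular principal bundle. It is stable, because it has no reduction to a proper parabolic subgroup. Let $P$ be its Hilbert polynomial. As semistability is an open condition, the bundle is the geometric generic member of a family of semistable honest bundles over a connected curve $S$ over $k$.

Suppose that $\M(\rho)^{\rm ss}_P$ is projective. Then $S$ is mapped into one fibre of $q$. Let $s_0\in S(k)$ and $Y:=\PP_{s_0}/B$. By part 3 of the Main Theorem, the $p$-torsion class $\alpha$ vanishes over $k'(Y)$. This field is purely transcendental over the function field of the Severi--Brauer variety of $\PP_{s_0}$ over $k'(X)$. By Amitsur's theorem, $\alpha$ is a multiple of the Brauer class of $\PP_{s_0}$. So $\alpha$ comes from $X$, a contradiction.
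\end{proof}

\end{document}
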